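\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimH}{\dim_{\mathrm H}}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\inte}{int}

\title{Hausdorff dimension and Birkhoff spectra of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

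\begin{abstract}
Along a minimal rotation of a torus, the ergodic averages of a Riemann
integrable function converge everywhere, and those of a bounded measurable
function converge almost everywhere. Little is known about the points which the
second statement leaves out, even for the indicator function of a fat Cantor
set.

We introduce a scale of upper and lower integrals which runs from Darboux's to
Lebesgue's, and prove that it governs these points. For every bounded
semicontinuous function, and for the precise representative of every bounded
measurable function, it gives the Hausdorff dimension of the set of points whose
averages accumulate at any prescribed value. The formula holds for almost every
rotation and is an upper bound for every minimal one.

For the Smith--Volterra--Cantor set and for the sets defined by a Diophantine
condition, we prove the formula for all irrational rotations and with genuine
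limits. As an application, we determine which functions are dimension spectra of
fat Cantor sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\w$ be irrational and let $C\ssq\T^1$ be a fat Cantor set, that is, one
whose Lebesgue measure $m(C)$ is positive. The averages
\[
 S^n_C(\theta)=\frac1n\sum_{i=0}^{n-1}\one_C(\theta+i\w)
\]
have two typical behaviours. On a residual set they vanish identically, and on a
set of full measure they converge to $m(C)$. All of their accumulation points
lie in $[0,m(C)]$, but neither Baire's nor Birkhoff's theorem says anything
about the interior of this interval.

Kwietniak \cite{Kw} asked what the \emph{Birkhoff spectrum} $S_C$, the set of
all these accumulation points as $\theta$ varies, looks like, and whether it can
be the whole interval. Fuhrmann \cite{Fu} showed that it can. For each $\w$, he
constructed one fat Cantor set with full spectrum and another one whose spectrum
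has a gap. His sets are built from Bratteli--Vershik models of the given
rotation, and two basic problems remain. What is the spectrum of a set which is
given in advance, such as the Smith--Volterra--Cantor set? And how many points
realise a given frequency? The latter is the problem of multifractal analysis.
For hyperbolic systems, it is solved by the thermodynamic formalism and by gluing
pieces of orbits \cite{BaS,PW}. Neither tool is available for a rotation.

In the language of aperiodic order, the times at which an orbit visits $C$ form
a weak model set, and the visiting frequencies are its densities. Moody \cite{Mo}
computed the density for almost every translate of the window, and bounds which
hold for every translate can be found in \cite[Section~3]{HR}. For windows with
fat boundary, J\"ager, Lenz and Oertel \cite{JLO} gave random constructions in
which one can freely prescribe the visits along a set of times of positive
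density, whereas the windows constructed in \cite{FGJO} leave no such freedom.

Here we solve both problems for every closed set and almost every rotation, as a
special case of a formula for bounded observables on tori. For two classical
kinds of sets, we solve them for every irrational rotation.

\subsection{Main results}
Given $\w\in\T^d$ and a Borel function $f\colon\T^d\to[0,1]$, put
$S^n_f(\theta)=\frac1n\sum_{i=0}^{n-1}f(\theta+i\w)$, and let $S_f(\theta)$ be
the set of accumulation points of this sequence. We are interested in the
Birkhoff spectrum and the \emph{level sets}
\[
 S_f=\bigcup_{\theta\in\T^d}S_f(\theta),\qquad
 L_f(\nu)=\{\theta\in\T^d:\nu\in S_f(\theta)\}.
\]
In subscripts, we identify sets with their indicator functions.

Weyl's theorem belongs to the Jordan content, which is defined through finite
covers. Birkhoff's theorem belongs to Lebesgue measure, which is defined through
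countable covers. We interpolate between the two. Write $|Q|$ for the side length
of a cube $Q$, and for $s\in[0,d]$ and $E\ssq\T^d$, let
\[
 m_s(E)=\inf\Big\{\sum_j m(Q_j):\ Q_j\text{ cubes},\
 E\ssq\bigcup_jQ_j,\ \sum_j|Q_j|^s<\infty\Big\}.
\]
Thus $m_0$ is the outer Jordan content and $m_d$ is the outer Lebesgue measure.
Set
\[
 \overline I_s(f)=\int_0^1m_s(\{f>t\})\,dt,\qquad
 I_s(f)=\big[\,1-\overline I_s(1-f),\ \overline I_s(f)\,\big].
\]
The intervals $I_s(f)$ shrink as $s$ grows. The endpoints of $I_0(f)$ are the
Darboux integrals of $f$, and $I_d(f)=\{\int f\,dm\}$. Note that no rotation
enters their definition.

Since we look inside null sets, we have to rule out arbitrary changes of $f$ on
such sets. Call $f$ \emph{precise} if, for every $\theta$, the value $f(\theta)$
lies between the lower and the upper limit of the means of $f$ over shrinking
cubes centred at $\theta$. By Lebesgue's differentiation theorem, each measurable
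$f\colon\T^d\to[0,1]$ agrees almost everywhere with a precise function.

\begin{introthm}\label{thm:A}
Let $f\colon\T^d\to[0,1]$ be a Borel function.
\begin{enumerate}
\item[(i)] For every minimal rotation and every $s\in[0,d]$, we have
$S_f(\theta)\ssq I_s(f)$ outside a set of Hausdorff dimension at most $s$. For
$s=0$, there are no exceptions.
\item[(ii)] Suppose $f$ is semicontinuous or precise. Then, for almost every
$\w\in\T^d$, we have $S_f=I_0(f)$ and
\[
 \dimH L_f(\nu)=\sup\{s\in[0,d]:\nu\in I_s(f)\}\qquad\text{for all }\nu\in I_0(f).
\]
If $I_0(f)$ is not a point, then for almost every $\w$, the set where $S^n_f$
diverges has Hausdorff dimension $\sup\{s:I_s(f)\text{ is not a point}\}$.
\end{enumerate}
\end{introthm}

For a closed set $C$, we have $I_s(\one_C)=[1-m_s(\T^d\setminus C),\,m(C)]$. In
particular, \emph{every} fat Cantor set has full Birkhoff spectrum for almost
every rotation, and the dimensions of its level sets can be read off from its
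gaps.

Part (ii) is optimal in two respects. By the examples in \cite{Fu}, it does not
hold for every rotation. Further, accumulation points cannot be replaced by
limits, see Proposition~\ref{prop:no limits}. Our second main result removes both
restrictions for some classical sets.

The Smith--Volterra--Cantor set is obtained from $[0,1]$ by removing, in step
$k=1,2,\ldots$, an open interval of length $4^{-k}$ from the middle of each of
the $2^{k-1}$ remaining intervals. It has measure $1/2$, and we regard it as a
subset of $\T^1$. For $\tau>2$ and $\gamma>0$, the Diophantine set
\[
 C_{\gamma,\tau}=\{x\in\T^1:\|x-a/q\|\geq\gamma q^{-\tau}
 \text{ for all }a\in\Z,\ q\in\N\}
\]
is closed and nowhere dense, and has positive measure if $\gamma$ is small. Here,
$\|\cdot\|$ is the distance to the nearest integer.

\begin{introthm}\label{thm:B}
Let $C$ be the Smith--Volterra--Cantor set and $s=1/2$, or let
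$C=C_{\gamma,\tau}$ and $s=2/\tau$. Then, for every irrational $\w$ and every
$\nu\in[0,m(C))$,
\[
 \dimH\Big\{\theta\in\T^1:\lim_{n\to\infty}S^n_C(\theta)=\nu\Big\}
 =\dimH L_C(\nu)=s.
\]
\end{introthm}

Finally, by Theorem~\ref{thm:A}, each fat Cantor set $C\ssq\T^1$ has a
\emph{dimension spectrum} $D_C\colon[0,m(C))\to[0,1]$, namely the function
$\nu\mapsto\dimH L_C(\nu)$ which is shared by almost all rotations. It need not
be concave or even continuous.

\begin{introcor}\label{cor:C}
Let $\lambda\in(0,1)$. A function $D\colon[0,\lambda)\to[0,1]$ is the dimension
spectrum of a Cantor set of measure $\lambda$ if and only if it is non-decreasing
and right-continuous.
\end{introcor}

Several ingredients have classical ancestors. The sums $\sum|Q_j|^s$ over the
gaps of a closed set go back to Besicovitch and Taylor \cite{BT}. Ergodic
theorems with exceptional sets of zero capacity were proved for Markov semigroups
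by Fukushima \cite{Fk}. De Bruijn and Post \cite{dBP} showed that Riemann
integrability is necessary for convergence along all uniformly distributed
sequences. Our lower bounds use a version of Frostman's lemma, in the spirit of
Falconer's sets with large intersections \cite{Fa} and of the mass transference
principle \cite{BV}. These theories let us push orbit points into dense open sets
at a controlled cost in dimension. The main additional difficulty here is that,
at the same time, infinitely many other orbit points have to stay inside a
nowhere dense set.

\subsection{Outline}
Notation and standard facts are collected in Section~\ref{sec:prelim}.
Section~\ref{sec:tools} is free of dynamics. It develops a relation between sets
which we call \emph{adherence}, and which allows us to pass to smaller sets
without losing capacity. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:typical}. In Section~\ref{sec:regular}, we prove a general
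version of Theorem~\ref{thm:B}, see Theorem~\ref{thm:regular}, and verify its
arithmetic hypothesis for our examples. Corollary~\ref{cor:C} is proved in
Section~\ref{sec:application}.

\section{Preliminaries}\label{sec:prelim}

The facts in this section are standard, see \cite{Mat,Wa}.

\subsection{Notation}
We write $\T=\R^d/\Z^d$, with Haar measure $m$ and the metric induced by the
maximum norm. A \emph{cube} $Q$ is a closed ball with side length $|Q|\in(0,1]$,
so that $m(Q)=|Q|^d$. \emph{Dyadic cubes} are half-open, and we tacitly take
their closures when we use them in covers. A countable family of cubes $(Q_j)$ is
\emph{$s$-summable} if $\sum_j|Q_j|^s<\infty$. For $s=0$, this means that it is
finite. The family \emph{almost covers} $E$ if $m(E\setminus\bigcup_jQ_j)=0$.

A \emph{Jordan set} is a Borel set whose boundary is null. The Jordan sets form a
translation invariant algebra, and they approximate every Borel set in measure.
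If finite measures $\mu_n$ converge weakly to some $\mu\ll m$, then
$\mu_n(A)\to\mu(A)$ for every Jordan set $A$.

\subsection{Background on rotations}
The rotation by $\w$ is minimal if and only if $\Z\w$ is dense, which holds for
almost every $\w$. In this case, $S^n_f\to\int f\,dm$ almost everywhere for every
bounded Borel function $f$ (Birkhoff's theorem), and $S^n_A\to m(A)$ uniformly
for every Jordan set $A$ (Weyl's theorem). For a Borel set $A$, the maximal
function $M_A=\sup_nS^n_A$ satisfies
\begin{equation}\label{eq:maximal}
 m(\{M_A>\delta\})\leq m(A)/\delta\qquad(\delta>0).
\end{equation}
Since $S^{n+1}_f-S^n_f\to0$, each set $S_f(\theta)$ is a closed interval. We also
use that $\w\mapsto k\w$ preserves $m$ for every integer $k\neq0$.

\subsection{Hausdorff measure}
We denote the $s$-dimensional Hausdorff measure by $\mc H^s$. By the mass
distribution principle, $\mc H^s(K)>0$ whenever the compact set $K$ carries a
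non-zero measure $\mu$ with $\mu(Q)\leq c|Q|^s$ for some $c$ and all cubes $Q$.

\section{Almost covers, adherence and capacity}\label{sec:tools}

Throughout this section, $s\in[0,d)$ is fixed and all sets are Borel.

\subsection{Almost covers}
Let $\tilde m_s(E)$ be the infimum of $\sum_jm(Q_j)$ over all $s$-summable
families which almost cover $E$. Then $m(E)\leq\tilde m_s(E)\leq m_s(E)$. The
assumptions in Theorem~\ref{thm:A}(ii) enter only through the next statement.

\begin{lem}\label{lem:almost}
If $g\colon\T\to[0,1]$ is semicontinuous or precise, then
$\tilde m_s(\{g>t\})=m_s(\{g>t\})$ for all but countably many $t\in[0,1]$.
\end{lem}

\begin{proof}
Put $E=\{g>t\}$. If $g$ is upper semicontinuous and $m(\{g=t\})=0$, then
$m_s(E)\leq m_0(\{g\geq t\})=m(\{g\geq t\})=m(E)$, and we are done.

If $g$ is lower semicontinuous or precise, then $E$ has positive upper density at
each of its points. Let $(Q_j)$ be $s$-summable and almost cover $E$, and put
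$Z=E\setminus\bigcup_jQ_j$. If $s=0$, then $\bigcup_jQ_j$ is closed, so that
$Z=\emptyset$. If $s>0$, it suffices to show $\mc H^s(Z)=0$, since $Z$ then has
$s$-summable covers of arbitrarily small total volume.

Let $Z_\eta$ consist of the points of $Z$ at which the upper density of $E$
exceeds $\eta>0$. Given a large $J$, consider the measure
$\kappa=\sum_{j>J}|Q_j|^{s-d}\,m|_{Q_j}$, whose total mass is
$\sigma_J=\sum_{j>J}|Q_j|^s$. Each $x\in Z_\eta$ is the centre of a cube $B_x$
with $|B_x|\leq1/5$ which misses $Q_1,\ldots,Q_J$ and satisfies
\[
 \sum_{j>J}m(Q_j\cap B_x)\geq m(E\cap B_x)>\eta|B_x|^d.
\]
If some $Q_j$ which meets $B_x$ has $|Q_j|\geq|B_x|$, then $x$ lies in the
concentric cube $2Q_j$. Otherwise, $\kappa(B_x)\geq\eta|B_x|^s$. We apply the
$5r$-covering lemma to the cubes $B_x$ of the second kind. Together with the
cubes $2Q_j$ for $j>J$, this covers $Z_\eta$ by cubes $Q$ with
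$\sum|Q|^s\leq(2^s+5^s/\eta)\sigma_J$. As $\sigma_J\to0$, we get
$\mc H^s(Z_\eta)=0$ for all $\eta$, and hence $\mc H^s(Z)=0$.
\end{proof}

\subsection{Adherence}

\begin{defn}
We say that $F$ \emph{adheres} to $E$, and write $F\prec E$, if every
$s$-summable family which almost covers $E$ also almost covers $F$.
\end{defn}

This relation is transitive and invariant under translations, and it holds
whenever $m(F\setminus E)=0$. Further, if $F_k\prec E_k$ for all $k\in\N$, then
$\bigcup_kF_k\prec\bigcup_kE_k$. We use these immediate properties without
comment.

\begin{defn}
An \emph{$s$-sequence on $E$} is a sequence of measures $\mu_n\ll m|_E$ which
converges weakly to a measure of the form $\psi\,dm$ and satisfies
$\mu_n(Q)\leq c|Q|^s$ for some $c$, all $n$ and all cubes $Q$. Its \emph{target}
is the set $\{\psi>0\}$.
\end{defn}

Adherence does not, in general, survive intersection with a third set. The
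following criterion tells us when it does. For $A=A_p=\T$, it says that the
target of an $s$-sequence on $E$ adheres to $E$.

\begin{lem}\label{lem:transfer}
Let $(\mu_n)$ be an $s$-sequence on $E$ with target $F$, and let $A\ssq\T$.
Suppose there are Jordan sets $A_p$ such that
\[
 \lim_{p\to\infty}m(A\setminus A_p)=0\qquad\text{and}\qquad
 \lim_{p\to\infty}\,\liminf_{n\to\infty}\mu_n(A_p\setminus A)=0.
\]
Then $A\cap F\prec A\cap E$.
\end{lem}

\begin{proof}
Let $(Q_j)$ be $s$-summable and almost cover $A\cap E$. Put $W=\bigcup_jQ_j$ and
$W_J=\bigcup_{j\leq J}Q_j$. Since $\mu_n\ll m|_E$, we have
$\mu_n(A\setminus W)=0$, and thus
\[
 \mu_n(A_p\setminus W_J)\leq\mu_n(A_p\setminus A)+c\sum_{j>J}|Q_j|^s.
\]
The set $A_p\setminus W_J$ is a Jordan set. Letting $n\to\infty$ and then
$J\to\infty$, we obtain
$\int_{A_p\setminus W}\psi\,dm\leq\liminf_n\mu_n(A_p\setminus A)$. Letting
$p\to\infty$ gives $\int_{A\setminus W}\psi\,dm=0$, which means that $(Q_j)$
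almost covers $A\cap F$.
\end{proof}

\subsection{Capacity}
Call a measure $\mu$ \emph{admissible} for $E$ if $\mu\ll m|_E$ and
$\mu(Q)\leq|Q|^s$ for all dyadic cubes $Q$. Any cube is almost covered by $2^d$
dyadic cubes of less than twice its side length. Hence, admissible measures
satisfy
\begin{equation}\label{eq:all cubes}
 \mu(Q)\leq4^d|Q|^s\qquad\text{for all cubes }Q.
\end{equation}
The \emph{capacity} $\cp(E)$ is the supremum of the total masses of the measures
admissible for $E$. It ignores null sets, and $\cp(\T)=1$. For a dyadic cube $Q$
with children $Q'$, we have
\begin{equation}\label{eq:recursion}
 \cp(E\cap Q)=\min\Big\{|Q|^s,\ \sum_{Q'}\cp(E\cap Q')\Big\}.
\end{equation}
Indeed, ``$\leq$'' follows by restricting an admissible measure to the children.
For ``$\geq$'', add up admissible measures for the sets $E\cap Q'$ and scale the
sum down if its mass exceeds $|Q|^s$.

A dyadic cube $Q$ is \emph{full} for $E$ if $\cp(E\cap Q)=|Q|^s$. For $n\geq0$,
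let $\mc Q_n(E)$ consist of the maximal elements among the full cubes of side
length at most $2^{-n}$. These cubes are pairwise disjoint.

\begin{lem}\label{lem:full}
The family $\mc Q_n(E)$ almost covers $E$, and
\[
 \sum_{Q\in\mc Q_n(E)}|Q|^s\leq
 \sum_{R\text{ dyadic},\,|R|=2^{-n}}\cp(E\cap R)<\infty.
\]
\end{lem}

\begin{proof}
Suppose $Q$ is dyadic and $m(E\cap Q)\geq2^{s-d}m(Q)$. Let $\mu$ be the multiple
of $m|_{E\cap Q}$ with mass $|Q|^s$. Each dyadic $R\subsetneq Q$ satisfies
$\mu(R)\leq(2|R|/|Q|)^{d-s}|R|^s\leq|R|^s$, so $\mu$ is admissible and $Q$ is
full. As $2^{s-d}<1$, Lebesgue's density theorem shows that almost every point of
$E$ lies in arbitrarily small full cubes. This proves the first claim.

By \eqref{eq:recursion}, if $R$ is not full, then $\cp(E\cap R)$ is the sum of
the corresponding capacities over its children. Starting with the cubes of side
length $2^{-n}$ and repeatedly subdividing those which are not full, we obtain
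the asserted bound for each finite subfamily of $\mc Q_n(E)$.
\end{proof}

\begin{prop}\label{prop:hull}
To each $E$, we can assign a set $E^s$ such that
\begin{enumerate}
\item[(a)] $m(E^s)\geq\tilde m_s(E)$;
\item[(b)] there is an $s$-sequence on $E$ with target $E^s$ whose elements have
mass at most $1$;
\item[(c)] $E\ssq F$ implies $E^s\ssq F^s$, and $E=\T$ implies $E^s=\T$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W_n$ be the union of the cubes in $\mc Q_n(E)$. These sets decrease, and we
put $E^s=\bigcap_nW_n$. By Lemma~\ref{lem:full}, $m(W_n)\geq\tilde m_s(E)$, which
gives (a). Item (c) holds because $E^s$ is the set of points which lie in
infinitely many full cubes.

For $Q\in\mc Q_n(E)$, take a measure admissible for $E\cap Q$ with mass at least
$|Q|^s/2$, and rescale it to have mass $m(Q)$. The scaling factor is at most $2$.
Let $\mu_n$ be the sum of the rescaled measures. If a dyadic cube $R$ lies in an
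element of $\mc Q_n(E)$, then $\mu_n(R)\leq2|R|^s$. Otherwise, $R$ contains each
element of $\mc Q_n(E)$ which it meets, so $\mu_n(R)\leq m(R)\leq|R|^s$. Thus
$\mu_n/2$ is admissible for $E$ and satisfies \eqref{eq:all cubes}. Finally,
$\mu_n$ and $m|_{W_n}$ agree on all dyadic cubes of side length $2^{-n}$, so that
$\mu_n\to m|_{E^s}$ weakly.
\end{proof}

All of our lower bounds on dimensions are obtained by iterating the first part of
the next statement and then applying the second.

\begin{prop}\label{prop:iteration}
\begin{enumerate}
\item[(a)] Suppose $\cp(K)>1/2$ and $K\prec\bigcup_lK^{(l)}$, where
$K^{(1)}\ssq K^{(2)}\ssq\cdots$. Then $\cp(K^{(l)})>1/2$ for some $l$.
\item[(b)] If $K_0\supseteq K_1\supseteq\cdots$ are compact and $\cp(K_k)>1/2$
for all $k$, then $\mc H^s(\bigcap_kK_k)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=\bigcup_lK^{(l)}$. By Lemma~\ref{lem:full}, $\mc Q_0(E)$ is $s$-summable
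and almost covers $E$. Hence, it almost covers $K$, and
\[
 \cp(K)\leq\sum_{Q\in\mc Q_0(E)}|Q|^s\leq\cp(E).
\]
So some measure admissible for $E$ has mass greater than $1/2$, and so does its
restriction to $K^{(l)}$ for large $l$. This proves (a).

For (b), choose admissible measures of mass greater than $1/2$ for the sets
$K_k$. Any weak accumulation point of these measures is non-zero, is carried by
$\bigcap_kK_k$, and satisfies \eqref{eq:all cubes}. The mass distribution
principle applies.
\end{proof}

\section{Typical rotations have maximal level sets}\label{sec:typical}

\subsection{The upper bound}
Since rotations are isometries, the maximal inequality controls covering numbers
as well as measures.

\begin{lem}\label{lem:covering}
Let $W$ be a union of $N$ cubes of side length at most $r\leq1$, and let
$\delta>0$. Then $\{M_W>\delta\}$ can be covered by at most $2^dN/\delta$ balls
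of radius $r$.
\end{lem}

\begin{proof}
Let $W'$ be the $r/2$-neighbourhood of $W$, so that $m(W')\leq N(2r)^d$. The
$r/2$-neighbourhood of $\{M_W>\delta\}$ is contained in $\{M_{W'}>\delta\}$ and
has measure at most $N(2r)^d/\delta$ by \eqref{eq:maximal}. Take a maximal subset
of $\{M_W>\delta\}$ with mutual distances at least $r$. The open balls of radius
$r/2$ around its points are disjoint and have measure $r^d$ each, so there are at
most $2^dN/\delta$ such points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Let $(Q_j)$ be an $s$-summable cover of a set $E$. For $k\geq1$, let $W_k$ be the
union of those $Q_j$ with $2^{-k}<|Q_j|\leq2^{1-k}$. There are $O(2^{ks})$ of
them. By Lemma~\ref{lem:covering}, the set $B_k=\{M_{W_k}>k^{-2}\}$ is covered by
$O(k^22^{ks})$ balls of radius $2^{1-k}$. Hence, the set $B$ of points which lie
in infinitely many $B_k$ has dimension at most $s$. If $s=0$, then $W_k$ is
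eventually empty, and $B=\emptyset$.

Let $\theta\notin B$. Then $S^n_{W_k}(\theta)\leq k^{-2}$ for all large $k$ and
all $n$. Weyl's theorem and dominated convergence give
\[
 \limsup_{n\to\infty}S^n_E(\theta)\leq\lim_{n\to\infty}\sum_kS^n_{W_k}(\theta)
 =\sum_km(W_k)\leq\sum_jm(Q_j).
\]
Using countably many covers, we see that $\limsup_nS^n_E\leq m_s(E)$ outside a
set of dimension at most $s$, which is empty if $s=0$. For $p\in\N$, we have
\[
 f\leq\frac1p+\frac1p\sum_{l=1}^p\one_{\{f>l/p\}}\qquad\text{and}\qquad
 \frac1p\sum_{l=1}^pm_s(\{f>l/p\})\leq\overline I_s(f).
\]
Therefore, $\limsup_nS^n_f\leq\overline I_s(f)$ outside a set of the same kind.
Applying this also to $1-f$ finishes the proof.
\end{proof}

\subsection{The lower bound}
Fix $s\in[0,d)$. The measures of an $s$-sequence may concentrate on very small
sets, but a random translate of any measure is, on average, a multiple of $m$.
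This makes the hypothesis of Lemma~\ref{lem:transfer} automatic for almost every
rotation.

\begin{lem}\label{lem:random}
Let $I,I'\ssq\Z$ be finite and disjoint, and let $E_i$ be Borel sets for
$i\in I\cup I'$. For almost every $\w$,
\[
 \bigcap_{i\in I}(E_i-i\w)\cap\bigcap_{i\in I'}(E_i^s-i\w)\ \prec\
 \bigcap_{i\in I\cup I'}(E_i-i\w).
\]
\end{lem}

\begin{proof}
By transitivity, we may remove the superscripts one at a time. After a
translation, it thus suffices to treat $I'=\{0\}$. Let $(\mu_n)$ be the
$s$-sequence on $E_0$ from Proposition~\ref{prop:hull}. For $i\in I$, choose
Jordan sets $E_{i,p}$ with $m(E_i\triangle E_{i,p})\leq2^{-p}$, and put
\[
 A(\w)=\bigcap_{i\in I}(E_i-i\w),\qquad A_p(\w)=\bigcap_{i\in I}(E_{i,p}-i\w).
\]
The sets $A_p(\w)$ are Jordan sets, and
$m(A(\w)\setminus A_p(\w))\leq|I|2^{-p}$. As $0\notin I$, Fubini's theorem gives
\begin{align*}
 \int\mu_n\big(A_p(\w)\setminus A(\w)\big)\,dm(\w)
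 &\leq\sum_{i\in I}\int m(\{\w:y+i\w\in E_{i,p}\setminus E_i\})\,d\mu_n(y)\\
 &\leq|I|2^{-p}.
\end{align*}
By Fatou's lemma, $\sum_p\liminf_n\mu_n(A_p(\w)\setminus A(\w))$ is integrable in
$\w$, and hence finite almost everywhere. For such $\w$,
Lemma~\ref{lem:transfer} yields $A(\w)\cap E_0^s\prec A(\w)\cap E_0$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $f\colon\T\to[0,1]$ be semicontinuous or precise, and let $s\in[0,d)$. For
almost every $\w$, the set $\{\theta:S_f(\theta)\supseteq I_s(f)\}$ has positive
$\mc H^s$-measure.
\end{thm}

\begin{proof}
Let $\mc E$ be a countable family of Borel sets which contains $\T$ and, for each
set $E$ of the form $\{f>t\}$ or $\{1-f>t\}$ with $t$ rational, contains $E$,
$E^s$, and a sequence of compact subsets of $E$ whose union has measure $m(E)$.
Fix a minimal $\w$ for which Lemma~\ref{lem:random} holds for all $I,I'$ and all
choices of $E_i\in\mc E$. This excludes only a null set. By a \emph{block}, we
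mean a finite union of sets of the form $\bigcap_{i=0}^{N-1}(P_i-i\w)$ with
compact $P_i\in\mc E$. Since $\T\in\mc E$, we can take the same $N$ for all of
these sets, and we can take it as large as we like.

\emph{Claim.} Let $K$ be a block with $\cp(K)>1/2$, let $g\in\{f,1-f\}$ and let
$p\in\N$. There is a block $K'\ssq K$ with $\cp(K')>1/2$ such that each
$\theta\in K'$ satisfies $S^n_g(\theta)\geq\overline I_s(g)-2/p$ for some $n>p$.

Represent $K$ as above with some $N\geq p$. Put $F_0=\T$ and $F_t=\{g>t\}$ for
$t>0$, so that $g\geq t$ on $F_t$. Define
\[
 h=\frac1p\sum_{l=1}^p\one_{F^s_{l/p}}.
\]
By Proposition~\ref{prop:hull}(c), each point $x$ lies in $F^s_{h(x)}$. Since
$\tilde m_s(F_t)$ is non-increasing in $t$, Proposition~\ref{prop:hull}(a) and
Lemma~\ref{lem:almost} give
\[
 \int h\,dm\geq\frac1p\sum_{l=1}^p\tilde m_s(F_{l/p})
 \geq\int_0^1\tilde m_s(F_t)\,dt-\frac1p=\overline I_s(g)-\frac1p.
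\]
Call a word $(t_N,\ldots,t_{n-1})$ over $\{0,1/p,\ldots,1\}$, with $n>N$,
\emph{good} if $\frac1n\sum_it_i\geq\overline I_s(g)-2/p$. By Birkhoff's theorem,
for almost every $\theta$, the word given by $t_i=h(\theta+i\w)$ is good when $n$
is large. Taking unions over all good words, and applying
Lemma~\ref{lem:random} in the second step, we obtain
\[
 K\ \prec\ \bigcup\Big(K\cap\bigcap_{i=N}^{n-1}(F^s_{t_i}-i\w)\Big)
 \ \prec\ \bigcup\Big(K\cap\bigcap_{i=N}^{n-1}(F_{t_i}-i\w)\Big)=:K^*.
\]
Each $\theta\in K^*$ satisfies $S^n_g(\theta)\geq\overline I_s(g)-2/p$ for some
$n>p$. By the choice of $\mc E$, there is an increasing sequence of blocks
$K^{(l)}\ssq K^*$ which exhausts $K^*$ up to a null set. The claim follows from
Proposition~\ref{prop:iteration}(a).

Starting with $K=\T$, we apply the claim for $p=1,2,\ldots$, alternating between
$g=f$ and $g=1-f$. By Proposition~\ref{prop:iteration}(b), the intersection of
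the resulting blocks has positive $\mc H^s$-measure. On this intersection,
$\limsup_nS^n_f\geq\overline I_s(f)$ and
$\liminf_nS^n_f\leq1-\overline I_s(1-f)$. Hence, the interval $S_f(\theta)$
contains $I_s(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Almost every $\w$ is minimal and satisfies Theorem~\ref{thm:lower} for all
rational $s\in[0,d)$. Fix such an $\w$. The case $s=0$ and part (i) give
$S_f=I_0(f)$. Let $\nu\in I_0(f)$. If $\nu\in I_s(f)$ for a rational $s<d$, then
$\dimH L_f(\nu)\geq s$ by Theorem~\ref{thm:lower}. If $\nu\notin I_s(f)$, then
$\dimH L_f(\nu)\leq s$ by part (i). As the intervals $I_s(f)$ are nested, the
formula follows. In the same way, the set of divergence has dimension at least
$s$ if $s$ is rational and $I_s(f)$ is not a point, and at most $s$ if $I_s(f)$
is a point.
\end{proof}

\subsection{An example without intermediate limits}
In the proof of Theorem~\ref{thm:lower}, we have no control over the averages
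between the selected times. We now show that this is unavoidable. The
obstruction comes from Marstrand's counterexample to Khintchine's conjecture on
strong uniform distribution \cite{Mar}, of which we need the following finite
form. In this subsection, $d=1$.

\begin{lem}\label{lem:marstrand}
Given $\eps\in(0,1)$ and $N_0\in\N$, there is a finite union of arcs $E$ with
$m(E)\leq\eps$ and the following property. For all $\w$ outside a set of measure
at most $\eps$, there is $N\geq N_0$ such that $i\w\in E$ for all but at most
$\eps N$ of the integers $i\in\{1,\ldots,N\}$.
\end{lem}

\begin{proof}
Put $L=\log(2/\eps)$, $L'=2L/\eps$ and $N_1=\lceil N_0e^{L'}\rceil$. Let
$p_1,\ldots,p_r$ be the primes up to $N_1$, and write
$\mathbf p^k=p_1^{k_1}\cdots p_r^{k_r}$. The maps $\w\mapsto\mathbf p^k\w$ form a
free measure preserving action of $\Z_{\geq0}^r$. By the Rokhlin lemma for such
actions \cite{AC}, for each $H$ there is a Borel set $B$ such that the sets
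$\{\w:\mathbf p^k\w\in B\}$ with $k\in\{0,\ldots,H-1\}^r$ are disjoint and have
total measure at least $1-\eps/4$. Let $u=-\log\mathbf p^k$ on these sets and
$u=0$ elsewhere. We take $H\geq4rN_1/\eps$ and discard the sets for which some
entry of $k$ is less than $N_1$. Then, outside a set of measure $\eps/2$,
\begin{equation}\label{eq:log}
 u(i\w)=u(\w)+\log i\qquad(i=1,\ldots,N_1).
\end{equation}
Averaging over $a\in[0,L')$, we find $a$ such that $E'=u^{-1}([a-L,a]+L'\Z)$ has
measure at most $\eps/2$. Given $\w$ with \eqref{eq:log}, choose
$x\in[N_0,N_1]$ with $u(\w)+\log x\in a+L'\Z$, and let $N=\lfloor x\rfloor$. Then
$i\w\in E'$ whenever $\eps x/2\leq i\leq N$, and $\eps x/2\leq\eps N$. It remains
to choose a finite union of arcs $E$ with $m(E\triangle E')\leq\eps/(2N_1)$.
\end{proof}

\begin{prop}\label{prop:no limits}
There is a closed set $C\ssq\T^1$ such that $I_0(\one_C)$ is not a point and, for
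almost every $\w$, we have $\limsup_nS^n_C(\theta)=m(C)$ for all $\theta$. In
particular, no element of $S_C$ other than $m(C)$ is a limit of averages.
\end{prop}

\begin{proof}
Let $\eps_k=10^{-k}$ and $Z_0=\T^1$. Suppose that $Z_{k-1}$ and
$G_1,\ldots,G_{k-1}$ have been defined and have finite boundaries, and put
$H_k=\bigcup_{l<k}G_l$. By Weyl's theorem, there is $n_k>n_{k-1}$ (with $n_0=0$)
such that all $\w$ outside a set of measure $\eps_k$ satisfy
\begin{enumerate}
\item[(a)] $S^n_{H_k}\leq m(H_k)+\eps_k$ everywhere, for all $n\geq n_k$.
\end{enumerate}
Let $E_k$ be given by Lemma~\ref{lem:marstrand} for $\eps_k$ and
$N_0=n_k/\eps_k$. Choose $\eta_k\leq\eps_k^2$ such that the open
$\eta_k$-neighbourhood $E_k'$ of $E_k\cup\{0\}$ has measure at most $2\eps_k$.
For an integer $q_k$, define
\[
 G_k=\{x\in\inte Z_{k-1}:\|q_kx\|<\eta_k\},\qquad
 Z_k=\{x\in Z_{k-1}:q_kx\notin E_k'\}.
\]
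We take $q_k$ so large that each point of $\inte Z_{k-1}$ is within $\eps_k$ of
$G_k$. Finally, let $U=\bigcup_kG_k$ and $C=\T^1\setminus U$. Then
$m(U)\leq2/9$, while $\overline U$ contains $\bigcap_k\inte Z_k$, which has
measure at least $7/9$. Thus $I_0(\one_C)$ is not a point.

By the Borel--Cantelli lemma, almost every $\w$ is irrational and, for all large
$k$, satisfies (a) as well as
\begin{enumerate}
\item[(b)] there is $N\geq n_k/\eps_k$ such that $iq_k\w\in E_k$ for all but at
most $\eps_kN$ of the integers $i\in\{1,\ldots,N\}$;
\item[(c)] $\|iq_k\w\|\geq2\eta_k$ for $1\leq i\leq1/\eps_k$.
\end{enumerate}
Fix such an $\w$, a point $\theta$ and a large $k$. If none of the points
$\theta+j\w$ with $0\leq j<n_k$ lies in $\bigcup_{l\geq k}G_l$, then
$S^{n_k}_U(\theta)\leq m(U)+\eps_k$ by (a). Otherwise, $y=\theta+j\w\in G_l$ for
some $l\geq k$ and $0\leq j<n_l$. Take $N$ from (b) at level $l$. All but
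$\eps_lN$ of the points $y+\w,\ldots,y+N\w$ lie outside $Z_l$, and hence outside
$\bigcup_{l'>l}G_{l'}$. By (c), at most $\eps_lN$ of them lie in $G_l$. With (a)
and $j+1\leq\eps_lN$, this gives $S^N_U(\theta)\leq m(U)+4\eps_l$. As $k$ was
arbitrarily large, $\limsup_nS^n_C(\theta)\geq m(C)$. The opposite inequality is
contained in Theorem~\ref{thm:A}(i).
\end{proof}

\section{Sets with maximal level sets for every rotation}\label{sec:regular}

We now prove Theorem~\ref{thm:B}. In this section, $d=1$, $s\in(0,1)$, and
\[
 r_k=2^{-k/s},\qquad\rho_k=2^kr_k.
\]
Note that $\rho_k$ decays geometrically.

\subsection{Regular sets}
The next definition is modelled on the regular systems of Baker and Schmidt
\cite{BS}.

\begin{defn}
A closed set $C\ssq\T^1$ is \emph{$s$-regular} if its complement $U$ can be
written as $\bigcup_{k\geq1}G_k$ such that, for some $c\geq1$,
\begin{enumerate}
\item[(R1)] $G_k$ is a union of open arcs of length at most $cr_k$ whose centres
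have mutual distances at least $2^{-k}/c$;
\item[(R2)] the measures $\mu_k=\rho_k^{-1}m|_{G_k}$ converge weakly to a measure
$\psi\,dm$ with $\psi>0$ almost everywhere on $C$.
\end{enumerate}
An irrational $\w$ is \emph{non-resonant} if, for all integers $i\neq0$ and
$j\geq0$,
\[
 m\big(G_k\cap(G_{k+j}-i\w)\big)=o(\rho_k)\qquad(k\to\infty).
\]
\end{defn}

\begin{thm}\label{thm:regular}
Let $C$ be $s$-regular, let $\w$ be non-resonant, and let $\nu\in[0,m(C))$. Then
$\dimH L_C(\nu)\leq s$, and $\{\theta:\lim_nS^n_C(\theta)=\nu\}$ has positive
$\mc H^s$-measure.
\end{thm}

Fix an $s$-regular set $C$ and put $U_p=\bigcup_{k>p}G_k$. By (R1), $G_k$
consists of $O(2^k)$ arcs, so that $m(U_p)=O(\rho_p)$. An arc $Q$ meets
$O(1+2^k|Q|)$ of the arcs of $G_k$, and therefore
\begin{equation}\label{eq:arc}
 \mu_k(Q)=O\big((2^{-k}+|Q|)\cdot\min\{1,|Q|/r_k\}\big).
\end{equation}
The minimum is at most $(|Q|/r_k)^s=2^k|Q|^s$, so $\mu_k(Q)=O(|Q|^s)$. Hence,
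$(\mu_k)$ is an $s$-sequence on $U$ whose target contains almost all of $C$.

In Proposition~\ref{prop:no limits}, a visit to a small gap forced the orbit into
a small set for a long stretch of time. The key step is to exclude this.

\begin{lem}\label{lem:key}
If $\w$ is non-resonant, then for each $\delta>0$,
\[
 \lim_{p\to\infty}\,\limsup_{n\to\infty}\,
 \mu_n(\{y:M_{U_p}(y+\w)>\delta\})=0.
\]
Moreover, $\lim_p\limsup_n\mu_n(U_p-i\w)=0$ for each integer $i\neq0$.
\end{lem}

\begin{proof}
Let $p$ be large and $n>2p$. We treat the sets $G_k$ with $p<k\leq n-p$ and the
set $V=U_{n-p}$ separately.

For $p<k\leq n-p$, put $\delta_k=(\rho_k+2^{k-n})^{1/2}$. By
Lemma~\ref{lem:covering}, the set $\{y:M_{G_k}(y+\w)>\delta_k\}$ is covered by
$O(2^k/\delta_k)$ arcs of length $O(r_k)$. By \eqref{eq:arc}, its $\mu_n$-measure
is $O(2^k(2^{-n}+r_k)/\delta_k)=O(\delta_k)$. Further,
\[
 \sum_{p<k\leq n-p}\delta_k\leq\eps_p:=\sum_{k\geq p}\big(\rho_k^{1/2}+2^{-k/2}\big),
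\]
and $\eps_p\to0$. Thus $\sum_{p<k\leq n-p}M_{G_k}(y+\w)\leq\eps_p$ outside a set
of $\mu_n$-measure $O(\eps_p)$.

Next, fix an integer $R>3/\delta$ and let $V'=V\cap\bigcup_{i=1}^R(V-i\w)$. For
fixed $p$, $i$ and $J$, non-resonance gives, as $n\to\infty$,
\begin{align*}
 m(V\cap(V-i\w))&\leq\sum_{n-p<k,k'\leq n+J}m(G_k\cap(G_{k'}-i\w))+2m(U_{n+J})\\
 &=o(\rho_n)+O(\rho_n\rho_J).
\end{align*}
As $J$ is arbitrary, $m(V')=o(\rho_n)$. Let $y\in G_n\setminus V'$. The times
$i\geq0$ with $y+i\w\in V\setminus V'$ include $i=0$ and are more than $R$ apart.
Hence, at most $N/R$ of them lie in $\{1,\ldots,N\}$, so that
\[
 M_V(y+\w)\leq1/R+M_{V'}(y+\w).
\]
Since $\mu_n\leq m/\rho_n$, inequality \eqref{eq:maximal} yields
\[
 \mu_n(V')+\mu_n(\{y:M_{V'}(y+\w)>\delta/3\})
 \leq(1+3/\delta)\,m(V')/\rho_n\longrightarrow0.
\]
Altogether, if $\eps_p\leq\delta/3$, then $M_{U_p}(y+\w)\leq\delta$ outside a set
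of $\mu_n$-measure $O(\eps_p)+o(1)$. This proves the first part. The second part
follows by applying the first, with $\delta=1/2$, to the non-resonant number
$i\w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $t\in(s,1]$. The finitely many components of $\bigcup_{k\leq p}G_k$ together
with the arcs of all $G_k$ with $k>p$ form a $t$-summable cover of $U$ of total
length at most $m(U)+O(\rho_p)$. Hence, $m_t(U)=m(U)$ and
$I_t(\one_C)=\{m(C)\}$. Theorem~\ref{thm:A}(i) gives $\dimH L_C(\nu)\leq s$.

For the lower bound, choose a closed arc $\Delta$ with $m(C\cap\Delta)=\nu$,
where $\Delta=\emptyset$ if $\nu=0$. Put $C'=C\cap\Delta$ and
$\Omega=U\cup\inte\Delta$. We construct orbits which stay in the open set
$\Omega$ and visit $C'$ with frequency $\nu$. Let $\mc K$ be the family of all
sets
\[
 K=P\cap\{\theta:S^N_{C'}(\theta)\geq b_N\text{ for all }N\in\N\},
\]
where $P$ is a closed Jordan set and $(b_N)$ is a real sequence with
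$\sup_Nb_N<\nu$. These sets are compact, as $C'$ is closed.

\emph{Claim.} For $K\in\mc K$ and $j\geq0$, we have $K\prec K\cap(\Omega-j\w)$.

The Jordan set $C_p=\Delta\setminus\bigcup_{k\leq p}G_k$ contains $C'$, and
$C_p\setminus C'\ssq\Delta\cap U_p$. Define $K_p\supseteq K$ in the same way as
$K$, but with $C_p$ in place of $C'$. By Weyl's theorem, all but finitely many of
the conditions $S^N_{C_p}\geq b_N$ hold everywhere, so $K_p$ is a Jordan set. We
verify the hypothesis of Lemma~\ref{lem:transfer} for
\[
 A=(K+j\w)\setminus\Delta,\qquad A_p=(K_p+j\w)\setminus\Delta\supseteq A.
\]
Let $3\delta=\nu-\sup_Nb_N$ and let $q\in\N$. By Weyl's theorem, there is
$N_0\geq\max\{j,(j+1)/\delta\}$ such that $S^N_{C_q}\geq\nu-\delta$ everywhere
for all $N>N_0$. Suppose that $y=\theta+j\w\in A_p$ satisfies
\[
 M_{U_q}(y+\w)\leq\delta\qquad\text{and}\qquad
 y+i\w\notin U_p\quad(0<|i|\leq N_0).
\]
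As $y\notin\Delta$, none of the points $\theta,\ldots,\theta+(N_0-1)\w$ lies in
$C_p\setminus C'$. So $S^N_{C'}(\theta)=S^N_{C_p}(\theta)\geq b_N$ for
$N\leq N_0$. For $N>N_0$,
\[
 S^N_{C'}(\theta)\geq S^N_{C_q}(\theta)-S^N_{U_q}(\theta)
 \geq\nu-\delta-\Big(\frac{j+1}N+\delta\Big)\geq b_N.
\]
Hence, $y\in A$. We have shown that
\[
 \mu_n(A_p\setminus A)\leq\mu_n(\{y:M_{U_q}(y+\w)>\delta\})
 +\sum_{0<|i|\leq N_0}\mu_n(U_p-i\w),
\]
where $N_0$ does not depend on $p$ or $n$. Let $n\to\infty$, then $p\to\infty$,
and then $q\to\infty$. By Lemma~\ref{lem:key}, we get
$\lim_p\limsup_n\mu_n(A_p\setminus A)=0$. Lemma~\ref{lem:transfer} now gives
$A\cap C\prec A\cap U\ssq(K+j\w)\cap\Omega$. Since $(K+j\w)\setminus\Omega$ is
contained in $(A\cap C)\cup\partial\Delta$, the claim follows.

Put $K_0=\T^1\in\mc K$, and suppose that $K_j\in\mc K$ satisfies $\cp(K_j)>1/2$.
Write $\Omega-j\w$ as an increasing union of closed Jordan sets $P^{(l)}$, and
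let
\[
 K^{(l)}=K_j\cap P^{(l)}\cap
 \Big\{\theta:S^N_{C'}(\theta)\geq\nu-\frac1{j+1}\text{ for all }N\geq l\Big\}.
\]
These sets belong to $\mc K$ and increase with $l$. By Birkhoff's theorem, they
exhaust $K_j\cap(\Omega-j\w)$ up to a null set. By the claim and
Proposition~\ref{prop:iteration}(a), one of them has capacity greater than $1/2$,
and we call it $K_{j+1}$.

By Proposition~\ref{prop:iteration}(b), $\mc H^s(\bigcap_jK_j)>0$. The forward
orbit of any $\theta\in\bigcap_jK_j$ lies in $\Omega$, so
$S^N_C(\theta)=S^N_{C'}(\theta)$ for all $N$. By construction,
$\liminf_NS^N_{C'}(\theta)\geq\nu$, and as $C'$ is closed,
$\limsup_NS^N_{C'}(\theta)\leq m(C')=\nu$.
\end{proof}

Theorem~\ref{thm:B} follows from Theorem~\ref{thm:regular} and the next two
propositions.

\subsection{The Smith--Volterra--Cantor set}

\begin{prop}
The Smith--Volterra--Cantor set is $1/2$-regular, and every irrational number is
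non-resonant for it.
\end{prop}

\begin{proof}
Here, $r_k=4^{-k}$ and $\rho_k=2^{-k}$. Let $G_k$ be the union of the gaps
removed in step $k$. After that step, there remain $2^k$ intervals of length
$\ell_k=2^{-k-1}+2^{-2k-1}$. As $\ell_{k-1}>2^{-k}$, we have (R1). For $k>j$,
each interval which remains after step $j$ has mass $2^{-j-1}$ under both $\mu_k$
and $m|_C$. Hence, $\mu_k\to m|_C$, which is (R2).

The right endpoints of the gaps of the first $N$ steps belong to the set of left
endpoints of the remaining intervals, which is
\[
 X_N=\Big\{\sum_{l=1}^Nw_la_l:w\in\{0,1\}^N\Big\},\qquad
 a_l=\ell_{l-1}-\ell_l=\frac{2^l+3}{2\cdot4^l}.
\]
Fix an irrational $\beta$ and $j\geq0$, and put $N=k+j$. Then
$m(G_k\cap(G_N-\beta))\leq4^{-N}\Pi_k$, where $\Pi_k$ is the number of pairs
$(x,x')\in X_N^2$ with $\|x'-x-\beta\|\leq4^{-k}$. We have to show that
$\Pi_k=o(2^N)$.

The difference $v=x'-x$ lies in $\frac124^{-N}\Z\cap(-1,1)$. So for the pairs in
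question, it takes at most $2(4^{j+1}+1)$ values. Each value has at most one
representation $v=\sum_le_la_l$ with $e\in\{-1,0,1\}^N$. Indeed, otherwise there
is a relation $\sum_{l\leq L}\eta_la_l=0$ with integers $|\eta_l|\leq2$ and
$\eta_L\neq0$. Multiplying it by $2\cdot4^L$ gives
$\eta_L(2^L+3)\equiv0\pmod4$, which is impossible. Hence, if $e$ has $|e|$
non-zero entries, exactly $2^{N-|e|}$ pairs have the difference $v$.

Given $h\in\N$, the sums of $h$ elements of the compact set
$\{0,\pm a_1,\pm a_2,\ldots\}$ form a compact set of rational numbers. Modulo
one, this set has positive distance from $\beta$. So for large $k$, all relevant
$e$ satisfy $|e|>h$, and $\Pi_k\leq2(4^{j+1}+1)2^{N-h}$. As $h$ is arbitrary, the
statement follows.
\end{proof}

\subsection{Diophantine sets}

\begin{prop}
For $\tau>2$ and $\gamma>0$, the set $C_{\gamma,\tau}$ is $2/\tau$-regular, and
every irrational number is non-resonant for it.
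\end{prop}

\begin{proof}
All fractions are reduced and taken modulo one. Let $G_k$ be the union of the
open arcs of radius $\gamma q^{-\tau}$ around the fractions $a/q$ with
$2^{k-1}\leq q^2<2^k$. These fractions are more than $2^{-k}$ apart and
$r_k=2^{-k\tau/2}$. This gives (R1) and shows that the arcs of $G_k$ are disjoint
for large $k$. By the equidistribution of the Farey fractions, an arc $Q$
contains $(3|Q|/\pi^2+o(1))x^2$ fractions with denominator at most $x$. Partial
summation gives
\[
 \lim_{k\to\infty}\mu_k(Q)=|Q|\cdot\frac{12\gamma}{\pi^2}
 \int_{1/\sqrt2}^1x^{1-\tau}\,dx,
\]
and hence (R2).

Fix an irrational $\beta$ and $j\geq0$, and put $X=2^{(k+j)/2}$. The arcs of
$G_k$ and $G_{k+j}$ have length at most $LX^{-\tau}$ for some $L$ independent of
$k$, and $\rho_k$ is a constant multiple of $X^{2-\tau}$. It thus suffices to
show that there are $o(X^2)$ pairs of fractions $(x,x')$ with denominators at
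most $X$ and $\|x'-x-\beta\|\leq LX^{-\tau}$.

We first count the pairs with a given difference $v$, whose denominator we denote
by $b$. Write $x=a/(gu)$ and $x'=a'/(gu')$ with $u,u'$ coprime. Then
$v=(a'u-au')/(guu')$, and this numerator is coprime to $uu'$. So $b=uu'e$ for
some divisor $e$ of $g$. Given $u$, $u'$ and $g$, any two solutions $x$ differ by
a multiple of $1/g$, so there are at most $g$ of them. Given $u$, $u'$ and $e$,
the number $g$ is a multiple of $e$ not exceeding $Y=X/\sqrt{uu'}$, and the sum
of these multiples is at most $Y^2/e=X^2/b$. Fix $0<\eta<\min\{1,\tau/2-1\}$. By
the divisor bound, $b$ has $O(b^\eta)$ factorisations $uu'e$. Hence, there are
$O(X^2b^{\eta-1})$ pairs with difference $v$.

Let $b_X$ be the least denominator of a fraction within $LX^{-\tau}$ of $\beta$.
As $\beta$ is irrational, $b_X\to\infty$. The fractions with denominator in
$[B,2B)$ are at least $(2B)^{-2}$ apart, so $O(1+B^2X^{-\tau})$ of them lie
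within $LX^{-\tau}$ of $\beta$. Since $b\leq X^2$, we only have to sum over those
$B=b_X,2b_X,4b_X,\ldots$ which are at most $X^2$. The total number of pairs is
therefore
\[
 O\Big(X^2\sum_B\big(B^{\eta-1}+B^{1+\eta}X^{-\tau}\big)\Big)
 =O\Big(X^2\big(b_X^{\eta-1}+X^{2+2\eta-\tau}\big)\Big)=o(X^2).\qedhere
\]
\end{proof}

\section{Application to dimension spectra of fat Cantor sets}
\label{sec:application}

By Theorem~\ref{thm:A}, the dimension spectrum of a fat Cantor set $C\ssq\T^1$
with complement $U$ is
\begin{equation}\label{eq:DC}
 D_C(\nu)=\sup\{s\in[0,1]:m_s(U)\geq1-\nu\}\qquad(0\leq\nu<m(C)).
\end{equation}
This turns Corollary~\ref{cor:C} into a question about the lengths of gaps.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By \eqref{eq:DC}, $D_C$ is non-decreasing. If $D_C(\nu)<s\leq1$, then
$m_s(U)<1-\nu'$ for some $\nu'>\nu$, so that $D_C(\nu')\leq s$. Hence, $D_C$ is
right-continuous.

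Conversely, let $D$ be non-decreasing and right-continuous. For $n\in\N$, let
$T_n$ be the set of odd multiples of $\lambda2^{-n}$ in $(0,\lambda)$, and put
\[
 g(t)=\kappa\,n^{-2}\,2^{-n/\max\{D(t),1/n\}}\qquad(t\in T_n),
\]
where $\kappa$ is chosen such that these numbers add up to $1-\lambda$. We blow
up each such $t$ to a gap of length $g(t)$. That is, we let
$\phi(t)=t+\sum_{t'<t}g(t')$ for $t\in[0,\lambda]$, and let $U$ be the union of
the gaps $(\phi(t),\phi(t)+g(t))$ over all $t\in\bigcup_nT_n$. Then
$C=\T^1\setminus U$ is a Cantor set of measure $\lambda$, and $\phi$ pushes
Lebesgue measure on $[0,\lambda]$ forward to $m|_C$. Fix $\nu\in[0,\lambda)$.

Suppose $D(\nu)<s\leq1$. Then $D(\nu')<s$ for some $\nu'\in(\nu,\lambda)$, and
the gaps with $t<\nu'$ are $s$-summable. Together with $[\phi(\nu'),1]$, they
cover $U$. Hence, $m_s(U)\leq1-\nu'<1-\nu$.

Suppose $0\leq s<D(\nu)$. Let $\mu_n$ distribute the mass $\lambda2^{1-n}$
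uniformly over each gap with $t\in T_n$ and $t\geq\nu$. These measures converge
weakly to the restriction of $m$ to $F=C\cap[\phi(\nu),1]$. The gaps in question
satisfy $g(t)^s\geq c2^{-n}$ for some $c>0$ independent of $n$ and $t$. So each
of them contributes at most
\[
 \lambda2^{1-n}\min\{1,(|Q|/g(t))^s\}=O\big(\min\{2^{-n},|Q|^s\}\big)
\]
to the mass of an arc $Q$. As $Q$ meets $O(1+2^n|Q|)$ of these gaps,
$\mu_n(Q)=O(|Q|^s)$. Thus $(\mu_n)$ is an $s$-sequence on $U$ with target $F$. By
Lemma~\ref{lem:transfer}, $F\prec U$, and therefore
$m_s(U)\geq m(U\cup F)=1-\nu$.

Since also $m_0(U)=1$, equation \eqref{eq:DC} gives $D_C(\nu)=D(\nu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A.~Avila and P.~Candela.
Towers for commuting endomorphisms, and combinatorial applications.
\emph{Ann. Inst. Fourier}, 66:1529--1544, 2016.

\bibitem{BS} A.~Baker and W.~M. Schmidt.
Diophantine approximation and Hausdorff dimension.
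\emph{Proc. London Math. Soc. (3)}, 21:1--11, 1970.

\bibitem{BaS} L.~Barreira and J.~Schmeling.
Sets of ``non-typical'' points have full topological entropy and full Hausdorff
dimension. \emph{Israel J. Math.}, 116:29--70, 2000.

\bibitem{BV} V.~Beresnevich and S.~Velani.
A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff
measures. \emph{Ann. of Math. (2)}, 164:971--992, 2006.

\bibitem{BT} A.~S. Besicovitch and S.~J. Taylor.
On the complementary intervals of a linear closed set of zero Lebesgue measure.
\emph{J. London Math. Soc.}, 29:449--459, 1954.

\bibitem{dBP} N.~G. de~Bruijn and K.~A. Post.
A remark on uniformly distributed sequences and Riemann integrability.
\emph{Indag. Math.}, 30:149--150, 1968.

\bibitem{Fa} K.~J. Falconer.
Sets with large intersection properties.
\emph{J. London Math. Soc. (2)}, 49:267--280, 1994.

\bibitem{Fu} G.~Fuhrmann.
Birkhoff spectra of symbolic almost one-to-one extensions.
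arXiv:2512.13309, 2025.

\bibitem{FGJO} G.~Fuhrmann, E.~Glasner, T.~J\"ager, and C.~Oertel.
Irregular model sets and tame dynamics.
\emph{Trans. Amer. Math. Soc.}, 374:3703--3734, 2021.

\bibitem{Fk} M.~Fukushima.
Capacitary maximal inequalities and an ergodic theorem.
In \emph{Probability Theory and Mathematical Statistics}, Lecture Notes in
Math.~1021. Springer, 1983.

\bibitem{HR} C.~Huck and C.~Richard.
On pattern entropy of weak model sets.
\emph{Discrete Comput. Geom.}, 54:741--757, 2015.

\bibitem{JLO} T.~J\"ager, D.~Lenz, and C.~Oertel.
Model sets with positive entropy in Euclidean cut and project schemes.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 52:1073--1106, 2019.

\bibitem{Kw} D.~Kwietniak.
Question on MathOverflow, as reported in \cite[Section~1]{Fu}.

\bibitem{Mar} J.~M. Marstrand.
On Khinchin's conjecture about strong uniform distribution.
\emph{Proc. London Math. Soc. (3)}, 21:540--556, 1970.

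\bibitem{Mat} P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge University Press, 1995.

\bibitem{Mo} R.~V. Moody.
Uniform distribution in model sets.
\emph{Canad. Math. Bull.}, 45:123--130, 2002.

\bibitem{PW} Y.~Pesin and H.~Weiss.
The multifractal analysis of Birkhoff averages and large deviations.
In \emph{Global Analysis of Dynamical Systems}. Institute of Physics, 2001.

\bibitem{Wa} P.~Walters.
\emph{An Introduction to Ergodic Theory}. Springer, 1982.

\end{thebibliography}
\end{document}
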